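# An Elementary Proof of the Knowledge-Based Characterization of Solution Concepts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Moses characterized Nash equilibrium, correlated equilibrium, rationalizability, and sequential equilibrium by knowledge-based programs. We give short, self-contained proofs of all four results. The substantial case is sequential equilibrium, which has rested on a characterization that uses nonstandard models of the reals. Our proof needs only Farkas' lemma and an exchange argument, and it works over every ordered field that extends the reals by an infinitesimal. As originally printed, the sequential-equilibrium theorem is false in one direction. It becomes true when two of its definitions are conditioned on information sets, and we show that neither amendment can be omitted.

## 1 Introduction

A rational player carries out her plan only if she believes that no alternative would serve her better. Halpern and Moses [2007] express this as a *knowledge-based (kb) program* [Fagin et al., 1995]:

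$$
\begin{array}{l}
\textbf{for each } \text{available } a \textbf{ do}\\
\quad \textbf{if } B_i\Big(\mathsf{do}_i(a)\wedge\forall y\,\big(\mathrm{EU}_i=y\Rightarrow\bigwedge_{a'}(\mathsf{do}_i(a')\succeq \mathrm{EU}_i\le y)\big)\Big)\textbf{ then } a.
\end{array}
$$

Here $B_i$ is belief, $\mathrm{EU}_i$ is expected utility, and $\succeq$ is counterfactual implication. The program is called $\mathbf{EQNF}^\Gamma$ when $a$ ranges over the strategies of a normal-form game $\Gamma$, and $\mathbf{EQEF}^\Gamma$ when it ranges over the current moves in an extensive-form game. Different assumptions about the players' priors yield different solution concepts.

The three normal-form results come from unwinding definitions. The fourth, on sequential equilibrium, is stated there without proof and is said to depend on a characterization by nonstandard probability [Halpern, 2009]. The subsequent epistemic treatment [Halpern and Moses, 2016] follows that route. It works in elementary extensions of the reals, obtained by logical compactness, and invokes Halpern's theorem. It also needs a lemma that turns local $\varepsilon$-best responses into global $\varepsilon'$-best responses.

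We use none of this. Our proof rests on two observations.

1. Limits and standard parts both respect identities between monomials. One application of Farkas' lemma therefore converts a sequence of trembles into an infinitesimal tremble, and also converts back.
2. Before standard parts are taken, every information set has positive probability. A change of one move then has proportional effects at earlier and later information sets, so the program's one-move test rules out all deviations.

The statement itself needs some care. Consider a single player who can choose *Out*, with payoff 1, or *In*. After *In* she chooses $L$, with payoff 2, or $R$, with payoff 0. Let her prior give independent infinitesimal probabilities to *In* and to $L$. The 2007 definition checks the program only in runs of non-infinitesimal probability. The only such run is that of $(\mathit{Out},R)$, and it passes, because switching the first move alone lowers the payoff from 1 to 0. Yet $(\mathit{Out},R)$ is not even a Nash equilibrium.

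So the printed "if" direction cannot be proved. We prove it after conditioning two definitions on the information set reached. The amendments strengthen the conclusion of the "only if" direction, so we obtain that direction as printed. The rationalizability theorem also needs a positivity assumption that its original proof uses tacitly. These remarks concern the 2007 text only. We have not checked the formulation in the later journal article [Halpern and Moses, 2014].

Our ingredients have precedents. Monomial trembles go back to Kreps and Wilson [1982], and Streufert [2007] derived them by linear algebra. Kohlberg and Reny [1997] characterized consistency by finitely many polynomial equations. Hammond [1994] used rational functions of an infinitesimal as probabilities. The one-shot deviation principle for assessments is due to Hendon et al. [1996]; see also Perea [2002]. We also use Kuhn's [1953] passage from mixed to behavioral strategies, and the counterfactual weights of Zinkevich et al. [2007]. Our contribution is the short route through these ideas, together with the corrected statement. We prove everything we need except Farkas' lemma.

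Section 2 gives the definitions, Section 3 proves the four theorems, and Section 4 concludes.

## 2 Background

### 2.1 Games and Strategies

All games are finite. In extensive form, nature's moves have positive probabilities, and moves at different information sets have different names. We assume *perfect recall*: all histories in an information set of player $i$ contain the same sequence of $i$'s information sets and moves. In particular, no history meets an information set twice.

For an information set $I$ of player $i$, let $D(I)$ consist of $I$ and those information sets of $i$ whose histories pass through $I$. A pure strategy $T$ of $i$ *allows* a history if it prescribes all of $i$'s moves on that history. By perfect recall, $T$ allows all histories in $I$ or none. In the first case we say that $T$ allows $I$. This depends only on the moves of $T$ outside $D(I)$. We write $T[a]$ for $T$ changed to play $a$ at the information set of $a$.

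A behavioral joint strategy $\sigma$ gives a probability $\sigma_a$ to each move $a$. It induces the distribution $\sigma_i(T)=\prod_I\sigma_{T(I)}$ on $i$'s pure strategies. For a vector $x=(x_a)$ with positive entries, let $p_x(h)$ be the product of nature's probabilities and the numbers $x_a$ along the history $h$. For $h\in I$, put

$$\beta^x(h)=p_x(h)\Big/\sum_{h'\in I}p_x(h').$$

We call $x$ *completely mixed* if its entries are positive and sum to 1 at every information set.

A *belief system* $\beta$ specifies a distribution on each information set. The pair $(\sigma,\beta)$ is *consistent* if it is a limit of pairs $(x,\beta^x)$ with $x$ real and completely mixed. For a strategy $\tau$ of the player $i$ who moves at $I$, let

$$U_I(\tau)=\sum_{h\in I}\beta(h)\sum_{z\text{ terminal}}\Pr\nolimits_{\tau,\sigma_{-i}}(z\mid h)\,u_i(z).$$

This depends only on the restriction of $\tau$ to $D(I)$. The pair is *sequentially rational* if $\sigma_i$ maximizes $U_I$ for every $i$ and each of her information sets $I$. It is a *sequential equilibrium* if it is consistent and sequentially rational [Kreps and Wilson, 1982].

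Since no history meets an information set twice, $U_I(\tau)=\sum_T\tau(T)U_I(T)$. Sequential rationality is therefore equivalent to the following condition.

> **(SR)** For all $i$ and all information sets $I$ of $i$, every $T$ with $\sigma_i(T)>0$ maximizes $U_I$ among $i$'s pure strategies.

### 2.2 Protocols, Systems, and Contexts

Player $i$ has an initial local state $s_T$ for each pure strategy $T$. We identify the set $\mathcal G_0^\Gamma$ of initial global states with the set of pure joint strategies, and write $\mathrm{STRAT}_i$ for the $i$th coordinate. A *context* consists of a set $\mathcal G_0\subseteq\mathcal G_0^\Gamma$ and a prior on it for each player.

In normal form, the protocol $\vec P^{\mathit{nf}}$ plays $T$ in state $s_T$. In a *standard* context for an extensive-form game, a player who is to move has a local state $(s_T,I)$, where $I$ is her current information set. The protocol $\vec P^{\mathit{ef}}$ plays $T(I)$ there. A *run* is an initial state together with the ensuing play. The priors and nature's independent moves determine the probabilities of runs.

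Nonstandard priors take values in an ordered field $F\supset\mathbb R$ that contains a positive infinitesimal $\varepsilon$. We fix any such field. Every element $r$ that is bounded by a real number has a *standard part* $\mathrm{st}(r)$, the unique real infinitesimally close to it. The map $\mathrm{st}$ preserves sums, products, and weak inequalities. It also preserves quotients when the denominator has nonzero standard part.

### 2.3 Knowledge-Based Programs

Let $\ell$ be a local state of positive probability at which $i$ moves. Let $\mathrm{EU}_\ell(a)$ be her expected utility, conditional on $\ell$, if she plays $a$ there while her other moves and the other players' strategies stay fixed. This is the counterfactual that the program evaluates. For nonstandard priors, it compares standard parts.

The formula $\mathsf{do}_i(a)$ holds only for the protocol's action $P_i(\ell)$. That action and the numbers $\mathrm{EU}_\ell(a)$ are determined by $\ell$, so the operator $B_i$ adds no further condition. Hence the program agrees with the protocol at $\ell$ exactly when

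$$\mathrm{st}\,\mathrm{EU}_\ell(a)\le \mathrm{st}\,\mathrm{EU}_\ell(P_i(\ell))\quad\text{for every available }a.\tag{1}$$

We then say that $\ell$ *passes*. With real priors, the protocol *implements* the program if every such state with positive probability under its owner's prior passes.

For a nonstandard common prior $\nu$, Halpern and Moses [2007] require (1) in the runs $r$ with $\mathrm{st}\,\nu(r)>0$. They call $\nu$ *compatible* with $\sigma$ if $\mathrm{st}\,\nu$ is the distribution induced by $\sigma$. We impose these requirements conditional on each information set.

**Definition 2.1.** Let $\nu$ give positive probability to every initial state.

(a) $\nu$ is *sequentially compatible* with $\sigma$ if it is compatible with $\sigma$ and the following holds for every $i$ and every information set $I$ of $i$. Under $\mathrm{st}\,\nu(\cdot\mid I)$, the restriction of $\mathrm{STRAT}_i$ to $D(I)$ has the distribution induced by $\sigma_i$.

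(b) $\vec P^{\mathit{ef}}$ *sequentially implements* $\mathbf{EQEF}^\Gamma$ if every state $(s_T,I)$ with $\mathrm{st}\,\nu(T\mid I)>0$ passes.

Both notions imply the original ones. For (b), note that $\nu(T\mid I)\ge\nu(r)$ whenever $(s_T,I)$ occurs in the run $r$.

The prior in the introduction satisfies (a), so that example shows that (b) is needed. The next example shows that (a) is needed even when (b) holds.

**Example 2.2.** Ann chooses *Out*, with payoffs $(1,0)$, or *In*. After *In*, Bob chooses *stop*, with payoffs $(0,1)$, or *go*. After *go*, Ann chooses $L$, with payoffs $(2,2)$, or $R$, with payoffs $(2,0)$. The joint strategy $((\mathit{Out},L),\mathit{stop})$ is not part of a sequential equilibrium, since Bob prefers *go* against $L$.

Take independent priors. Ann's gives $\varepsilon$ to $(\mathit{In},R)$, gives $\varepsilon^2$ to each of $(\mathit{In},L)$ and $(\mathit{Out},R)$, and gives the rest to $(\mathit{Out},L)$. Bob's gives $\varepsilon$ to *go*. Their product is compatible with the joint strategy in the original sense.

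Condition (b) holds. At the root, Ann compares $1$ with $2\varepsilon$. Bob compares $1$ with $2\varepsilon^2/(\varepsilon+\varepsilon^2)$. At her last move, Ann is indifferent. ∎

## 3 The Main Results

We begin with normal-form games. Multiplying (1) by the probability of $s_T$ shows that $\vec P^{\mathit{nf}}$ implements $\mathbf{EQNF}^\Gamma$ under priors $\vec\mu$ exactly when

$$\sum_{T_{-i}}\mu_i(T,T_{-i})\big[u_i(T,T_{-i})-u_i(T',T_{-i})\big]\ge0\quad\text{for all }i,T,T'.\tag{2}$$

(For states of probability 0, the inequality is trivial.)

**Theorem 3.1.** *A mixed joint strategy $\sigma$ is a Nash equilibrium iff $\vec P^{\mathit{nf}}$ implements $\mathbf{EQNF}^\Gamma$ in $(\mathcal G_0^\Gamma,\mu)$ for some common prior $\mu$ that is compatible with $\sigma$ and makes the $\mathrm{STRAT}_i$ independent.*

**Proof.** The only compatible prior is $\sigma_1\times\dots\times\sigma_n$. For it, (2) reads $\sigma_i(T)[u_i(T,\sigma_{-i})-u_i(T',\sigma_{-i})]\ge0$. This says that every strategy in the support of $\sigma_i$ is a best response. ∎

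**Theorem 3.2.** *A distribution $\mu$ is a correlated equilibrium iff $\vec P^{\mathit{nf}}$ implements $\mathbf{EQNF}^\Gamma$ in $(\mathcal G_0^\Gamma,\mu)$.*

**Proof.** With all priors equal to $\mu$, (2) is the definition of correlated equilibrium. ∎

A strategy $S$ of player $i$ is *rationalizable* if there are sets $Z_j$ of pure strategies, with $S\in Z_i$, such that every $T\in Z_j$ is a best response to some belief $\mu_{j,T}$ concentrated on $Z_{-j}$ [Osborne and Rubinstein, 1994].

Call a context *nondegenerate* if each player's prior gives positive probability to each of her local states that occurs in $\mathcal G_0$. The original proof of the next theorem assumes this when it conditions on those states. Without it, every strategy would qualify, by taking $\mathcal G_0=\mathcal G_0^\Gamma$ and any equilibrium prior.

**Theorem 3.3.** *A pure strategy $S$ of player $i$ is rationalizable iff $\vec P^{\mathit{nf}}$ implements $\mathbf{EQNF}^\Gamma$ in some nondegenerate context $(\mathcal G_0,\vec\mu)$ that contains a state in which $i$ plays $S$.*

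**Proof.** Given the context, let $Z_j$ be the $j$th projection of $\mathcal G_0$, and let $\mu_{j,T}=\mu_j(\cdot\mid s_T)$. Given the sets and beliefs, let $\mathcal G_0=\prod_jZ_j$ and $\mu_j(T,T_{-j})=\mu_{j,T}(T_{-j})/|Z_j|$. In both cases, (2) says that every $T\in Z_j$ is a best response to $\mu_{j,T}$. ∎

We now turn to extensive-form games.

**Theorem 3.4.** *Let $\Gamma$ have perfect recall, and let $\sigma$ be a behavioral joint strategy. Then $(\sigma,\beta)$ is a sequential equilibrium for some $\beta$ iff there is an $F$-valued common prior $\nu$, positive on all of $\mathcal G_0^\Gamma$, such that*

- *$\mathrm{STRAT}_1,\dots,\mathrm{STRAT}_n$ are independent under $\nu$;*
- *$\nu$ is sequentially compatible with $\sigma$; and*
- *$\vec P^{\mathit{ef}}$ sequentially implements $\mathbf{EQEF}^\Gamma$ in the standard context $(\mathcal G_0^\Gamma,\nu)$.*

*Moreover, $\nu$ can be taken to be induced by a completely mixed $x$ with $\mathrm{st}\,x=\sigma$.*

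We prove one lemma for consistency and one for sequential rationality. The first uses the following form of Farkas' lemma over the rationals [Schrijver, 1986, Chapter 7].

> Let $\alpha_1,\dots,\alpha_N$ be integer vectors, and let $K\subseteq\{1,\dots,N\}$. Either some integer vector $v$ has $\alpha_j\cdot v=0$ for $j\in K$ and $\alpha_j\cdot v>0$ for $j\notin K$, or there is an integer relation $\sum_j\lambda_j\alpha_j=0$ whose coefficients outside $K$ are nonnegative and not all zero.

**Lemma 3.5.** *The pair $(\sigma,\beta)$ is consistent iff some completely mixed $F$-valued $x$ has $\mathrm{st}\,x=\sigma$ and $\mathrm{st}\,\beta^x=\beta$.*

**Proof.** Read "$\to$" in either of two senses: as convergence along a sequence of real vectors $x$, or as taking the standard part at one $F$-valued vector $x$. We must show that $(x,\beta^x)\to(\sigma,\beta)$ is achievable in one sense iff it is achievable in the other.

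Choose $h_I\in I$ with $\beta(h_I)>0$ for each $I$. In both senses, the requirement is equivalent to

$$x_a\to\sigma_a\ \text{ for all }a,\qquad \frac{p_x(h)}{p_x(h_I)}\to\frac{\beta(h)}{\beta(h_I)}\ \text{ for all }I\text{ and }h\in I.$$

After dividing out nature's probabilities, this is a finite system

$$x^{\alpha_j}\to c_j\qquad(j=1,\dots,N),\tag{3}$$

where $x^\alpha=\prod_a x_a^{\alpha(a)}$, the $\alpha_j$ are integer vectors, and the $c_j\ge0$ are real. Any positive solution of (3) can be made completely mixed: its sums at the information sets tend to 1, so dividing by them preserves (3).

Suppose that (3) has a positive solution in either sense, and let $K=\{j:c_j>0\}$. Consider an integer relation $\sum_j\lambda_j\alpha_j=0$ with $\lambda_j\ge0$ outside $K$. The identity $\prod_j(x^{\alpha_j})^{\lambda_j}=1$ gives $\prod_jc_j^{\lambda_j}=1$, where $0^0=1$. Hence

$$\lambda_j=0\ \text{ for }j\notin K,\qquad\text{and}\qquad\sum_{j\in K}\lambda_j\log c_j=0.$$

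By the first conclusion, Farkas' lemma supplies its vector $v$. By the second, the linear equations $\alpha_j\cdot b=\log c_j$ for $j\in K$ have a real solution $b$, because the real relations among integer vectors are spanned by the integer relations. Put

$$x_a=e^{b_a}t^{v_a}.$$

Then $x^{\alpha_j}=c_j$ for $j\in K$. For $j\notin K$, $x^{\alpha_j}$ is a real constant times a positive power of $t$. Taking $t=1,\frac12,\frac13,\dots$ solves (3) in the first sense, and taking $t=\varepsilon$ solves it in the second. ∎

For an everywhere positive prior $\nu=\nu_1\times\dots\times\nu_n$, define a completely mixed $x$ by

$$x_a=\nu_i\big(T(I)=a\mid T\text{ allows }I\big),\tag{4}$$

where $a$ is a move of $i$ at $I$.

**Lemma 3.6.** *Suppose that $\nu$ is sequentially compatible with $\sigma$, and let $\beta=\mathrm{st}\,\beta^x$. Then $\mathrm{st}\,x=\sigma$. Moreover, $\vec P^{\mathit{ef}}$ sequentially implements $\mathbf{EQEF}^\Gamma$ iff $(\sigma,\beta)$ is sequentially rational.*

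**Proof.** We first compute what the program tests. Multiplying (4) along a history $h$ shows that $\nu_j(T\text{ allows }h)$ is the product of the $x_a$ over $j$'s moves on $h$.

Fix a player $i$. Let $w(h)$ be $p_x(h)$ with the factors for $i$'s moves omitted, and let $w(I)=\sum_{h\in I}w(h)$. By independence, if $i$ uses a pure strategy that allows $h$, then $h$ is reached with probability $w(h)$. For her information sets $I$, it follows that $\nu(T\mid I)=\nu_i(T\mid T\text{ allows }I)$. Sequential compatibility therefore gives $\mathrm{st}\,x=\sigma$. Also, $w(h)/w(I)=\beta^x(h)$ for $h\in I$, since the omitted factors are the same throughout $I$.

For a pure strategy $T$ of $i$, let

$$V_I(T)=\frac1{w(I)}\sum_z w(z)\,u_i(z),$$

summed over the terminal histories $z$ through $I$ on which $i$ follows $T$ from $I$ onward. If $T$ allows $I$, then $\mathrm{EU}_{(s_T,I)}(a)=V_I(T[a])$.

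If $h\in I$ is a prefix of $z$, then $w(z)/w(I)$ is $\beta^x(h)$ times the probabilities of the moves by nature and the other players between $h$ and $z$. Taking standard parts gives

$$\mathrm{st}\,V_I(T)=U_I(T).\tag{5}$$

Thus $(s_T,I)$ passes iff

$$U_I(T[a])\le U_I(T)\quad\text{for every move }a\text{ at }I.\tag{6}$$

This condition involves only the restriction of $T$ to $D(I)$. By sequential compatibility, the strategies with $\mathrm{st}\,\nu(T\mid I)>0$ have the same restrictions to $D(I)$ as those with $\sigma_i(T)>0$. So sequential implementation says exactly that (6) holds for all $i$, all her $I$, and all $T$ with $\sigma_i(T)>0$. This follows at once from (SR).

For the converse, fix $I$ and a strategy $T$ with $\sigma_i(T)>0$. Among the pure maximizers of $U_I$, choose $S$ differing from $T$ at the fewest information sets. Then $S$ agrees with $T$ outside $D(I)$.

Suppose that $S\ne T$. Choose a last information set $J\in D(I)$ at which they differ, so that they agree on $D(J)\setminus\{J\}$. Let $S'=S[T(J)]$. On $D(J)$, the strategy $S'$ agrees with $T$, and $S$ agrees with $T[S(J)]$. Hence (6) at $J$ gives $U_J(S')\ge U_J(S)$.

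Changing the move at $J$ affects only terminal histories through $J$, so

$$V_I(S')-V_I(S)=q\,\big(V_J(S')-V_J(S)\big).$$

Here $q=w(J)/w(I)$ if $S$ prescribes $i$'s moves leading from $I$ to $J$, and $q=0$ otherwise. We have $0\le q\le1$, because $w(J)$ and $w(I)$ are the probabilities of reaching $J$ and $I$ when $i$ uses a strategy that allows $J$.

Taking standard parts and using (5) gives $U_I(S')\ge U_I(S)$. So $S'$ is a maximizer closer to $T$, a contradiction. Thus $T$ itself maximizes $U_I$, and (SR) holds. ∎

**Proof of Theorem 3.4.** Given $\nu$, define $x$ by (4) and let $\beta=\mathrm{st}\,\beta^x$. By Lemma 3.6, $\mathrm{st}\,x=\sigma$ and $(\sigma,\beta)$ is sequentially rational. By Lemma 3.5, it is consistent.

Given a sequential equilibrium $(\sigma,\beta)$, take $x$ from Lemma 3.5. Let $\nu$ choose a move independently at every information set according to $x$. This prior is everywhere positive, is independent across players, and is compatible with $\sigma$.

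Conditioning a strategy on allowing $I$ constrains only moves outside $D(I)$, so it leaves the distribution on $D(I)$ unchanged. Hence $\nu$ is sequentially compatible with $\sigma$, and (4) returns $x$. Lemma 3.6 now gives sequential implementation. ∎

## 4 Conclusions

All four characterizations come from inequality (1). In normal form, it is already the defining inequality of the solution concept, as in the epistemic results of Aumann [1987] and Brandenburger and Dekel [1987]. In extensive form, Lemma 3.5 identifies consistent beliefs with standard parts, and Lemma 3.6 shows that one-move tests suffice.

The proof also shows that the choice of nonstandard field is immaterial for sequential equilibrium. Theorem 3.4 holds in the field $\mathbb R(\varepsilon)$ of rational functions, just as it does in an elementary extension of the reals. We make no such claim for perfect equilibrium, where infinitesimal payoff differences matter and comparing standard parts is not enough.
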